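\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\wA}{\mathsf{A}}
\newcommand{\wB}{\mathsf{B}}
\newcommand{\wR}{\mathsf{R}}
\newcommand{\wS}{\mathsf{S}}
\newcommand{\wT}{\mathsf{T}}
\newcommand{\wU}{\mathsf{U}}
\newcommand{\wV}{\mathsf{V}}
\newcommand{\wW}{\mathsf{W}}
\newcommand{\wX}{\mathsf{X}}
\newcommand{\wY}{\mathsf{Y}}
\newcommand{\wZ}{\mathsf{Z}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
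\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Linear independence of the Turaev cobrackets\\ of proper powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turaev's cobracket is a linear map on the vector space spanned by the free homotopy classes of closed curves on an oriented surface. Chas and Krongold showed that, on a surface with boundary, the cobracket of a high enough power of a curve detects whether the curve is simple and counts its self-intersections. We extend both statements from one class to arbitrary linear combinations of proper powers, on every oriented surface, closed or not. The cobrackets of the classes $x^p$, with $x$ nonpower and not simple and $p\ge 2$, are linearly independent. In particular, the cobracket of $x^p$ determines $x$ and $p$. For exponents $p\ge 3$ no two of these cobrackets have a term in common, and this gives an exact formula for the norm of the cobracket of any linear combination. Both bounds on the exponents are optimal.
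\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected oriented surface, and let $\V$ be the real vector space whose basis is the set of non-trivial free homotopy classes of oriented closed curves on $\Sigma$. A generic curve splits into two loops at each double point, and Turaev \cite{T} showed that the signed sum of the resulting pairs is a Lie cobracket $\Delta\colon\V\to\V\otimes\V$. It vanishes on the powers of simple curves, and Turaev asked whether it vanishes on no other class. This is so in genus zero, by a theorem of Le Donne \cite{LD}, but Chas \cite{Ch} found counterexamples in positive genus.

Chas and Krongold \cite{CK} obtained a positive answer by passing to powers. Call a class \emph{nonpower} if it is not a proper power of another class. Write $\sss(\XX)$ for the minimal self-intersection number of a class $\XX$, and $\M$ for the \emph{Manhattan norm} on $\V\otimes\V$, the sum of the absolute values of the coefficients in the natural basis. For a nonpower class $\XX$ on a surface with boundary, they proved that $\Delta(\XX^p)=0$ forces $\XX$ to be simple when $p\ge3$, and that $\M(\Delta(\XX^p))=2p^2\sss(\XX)$ when $p\ge4$. They called the first statement Turaev($p$), and reported computer evidence for Turaev(2).

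These results treat one class at a time. They do not say whether the cobrackets of powers of different curves can cancel, or even coincide. We settle this question by computing the kernel of $\Delta$ on the whole subspace spanned by the proper powers.

\begin{main}
Let $\Sigma$ be any connected oriented surface and let
\[
z=c_1\XX_1^{p_1}+\dots+c_r\XX_r^{p_r}\in\V,
\]
where the $\XX_i$ are nonpower classes, $p_i\ge2$, $c_i\neq0$, and the classes $\XX_i^{p_i}$ are distinct.
\begin{enumerate}
\item $\Delta(z)=0$ if and only if every $\XX_i$ is simple.
\item If every $p_i$ is at least three, then $\M(\Delta(z))=2\sum_i|c_i|\,p_i^2\,\sss(\XX_i)$.
\end{enumerate}
\end{main}

The case $r=1$ contains the theorem of \cite{CK}, extends it to closed surfaces and includes Turaev(2). The case $r=2$ shows that a non-simple curve can be recovered from the cobracket of any of its proper powers. Among exponents at least three, one term of that cobracket is enough (Corollary~\ref{cor}). Neither bound on the exponents can be lowered: (1) fails for exponent one, and (2) fails for squares on every surface with non-abelian fundamental group (Appendix~\ref{examples}).

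The proof studies when two terms of cobrackets of powers coincide. Even on a closed surface, such a coincidence takes place in a free subgroup, and so it is an equation between words. If one of the exponents is at least three, we solve this equation with a counting argument from the theory of one-relator groups, due to Duncan and Howie \cite{DH}, Helfer and Wise \cite{HW}, and Louder and Wilton \cite{LW}. Two squares can have terms in common. For them we use a theorem of Baumslag and Steinberg \cite{BS} to pass to a pair of pants or a one-holed torus, where an extremal choice produces a term that does not cancel.

Other work on what the cobracket remembers also concerns a single curve. Cahn \cite{Ca} refined $\Delta$ to an operation that computes the self-intersection number of every class. Chas and Kabiraj \cite{CKa} described $\Delta$ by hyperbolic geodesics, and showed that cancelling terms come from crossings with equal angles. We use their description and their length formula, together with a version of the description by cyclic words in \cite{Ch,CK}.

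Section~\ref{cuts} lists the terms of the cobracket of a power, first geometrically and then as words. Section~\ref{distinct} shows that certain terms are distinct. Section~\ref{turaev} deduces the Main Theorem, and Appendix~\ref{examples} contains the examples.

\section{The Turaev cobracket of a power in terms of loops and words}\label{cuts}

\subsection{Definitions and preliminary results}

Put $\Gamma=\pi_1(\Sigma)$. We identify free homotopy classes with conjugacy classes, and write $\wh g$ for the class of $g\in\Gamma$. If $\Gamma$ is abelian, every nonpower class is simple and there is nothing to prove. Otherwise we give the interior of $\Sigma$ a complete hyperbolic metric without cusps. Then $\Gamma$ acts freely on $\HH$, and each $g\neq1$ has an oriented axis $A_g$ and a translation length $\ell(g)$. If $x$ is nonpower, then $\langle x\rangle$ is both the centralizer of $x$ and the stabilizer of $A_x$.

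A subgroup $J$ of $\Gamma$ is the fundamental group of the cover $\Sigma_J=\HH/J$. Hence it is free, or it is the group of a closed surface of genus at least two. In particular,
\begin{equation}\label{free}
\text{if $\dim H_1(J;\mathbb Q)\le 3$, then $J$ is free.}
\end{equation}
If $J$ is free of rank two, then $\Sigma_J$ is a pair of pants or a one-holed torus. An element of a free group is \emph{primitive} if it belongs to a basis. On these two surfaces every simple class is primitive, except for the boundary of the torus, which is the commutator of a basis.

We use the fact that a free group has a total order invariant under left and right multiplication. We also use the two following results.

\begin{theo}[see \cite{CMZ}]\label{cmz}
A cyclically reduced word in the free group on $d,e$ that contains one of $d^{2},d^{-2}$ and also one of $e^{2},e^{-2}$ is not primitive.
\end{theo}

\begin{theo}[Baumslag--Steinberg \cite{BS}]\label{bs}
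Let $w$ be an element of the free group of rank $n$ that is neither primitive nor a proper power. If $g_1,\dots,g_n,y$ generate a free group and $w(g_1,\dots,g_n)=y^k$ with $k>1$, then that free group has rank at most $n-1$.
\end{theo}

\subsection{Loops and cuts}

\begin{defi}
Let $x\in\Gamma$ be nonpower. An element $g\in\Gamma\setminus\langle x\rangle$ is a \emph{loop} of $x$ if there is a point $\xi\in A_x$ such that $g\xi$ lies on $A_x$ ahead of $\xi$. This point is unique, since it is the intersection of $A_x$ and $g^{-1}A_x$. Let $t(g)$ be the distance from $\xi$ to $g\xi$. As the action is free, $t(g)$ is not a multiple of $\ell(x)$. The \emph{degree} of $g$ is the integer $k\ge0$ with $k\ell(x)<t(g)<(k+1)\ell(x)$. A loop of degree zero is \emph{short}.
\end{defi}

The segment $[\xi,g\xi]$ projects to a closed subarc of the closed geodesic of $x$, based at a crossing. Here a \emph{crossing} is a pair of transverse branches through a point. The geodesic has $\sss(\wh x)$ crossings \cite{HS}. Up to conjugation by powers of $x$, there are two short loops for each crossing. The loops of degree $k$ are the elements $x^kb$ with $b$ short. If $g$ has degree $k<p$, then $g^{-1}x^p$ is a loop at the same crossing. It has degree $p-1-k$, and $t(g^{-1}x^p)=p\ell(x)-t(g)$.

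\begin{defi}
A \emph{cut} is a triple $(x,p,g)$, where $x$ is nonpower, $p\ge2$, and $g$ is a loop of $x$ of degree less than $p$. Its \emph{exponent} is $p$, its \emph{degree} is the degree of $g$, and its \emph{term} is
\[
\wh g\otimes\wh{g^{-1}x^p}.
\]
Two cuts are \emph{equivalent} if they have the same exponent and differ by a simultaneous conjugation of $x$ and $g$. The \emph{opposite} of $(x,p,g)$ is $(x,p,g^{-1}x^p)$.
\end{defi}

Taking opposites is an involution on equivalence classes of cuts, and it exchanges the two factors of the term. The next formula is in \cite{CK} for surfaces with boundary; see \cite[Section 3]{CKa} for the general case.

\begin{prop}\label{formula}
If $x$ is nonpower and $p\ge2$, then
\[
\Delta(\wh x^{\,p})=p\sum \pm\;\wh g\otimes\wh{g^{-1}x^p},
\]
where the sum runs over the $2p\,\sss(\wh x)$ equivalence classes of cuts $(x,p,g)$.
\end{prop}

\begin{proof}
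Represent $\wh x^{\,p}$ by $p$ strands parallel to the geodesic, closed up with $p-1$ extra double points. The extra points contribute $\pm\sum_{k=1}^{p-1}(\wh x^{\,k}\otimes\wh x^{\,p-k}-\wh x^{\,p-k}\otimes\wh x^{\,k})=0$. Each crossing of the geodesic gives $p^2$ double points. Together they yield $p$ copies of the term of each of the $2p$ cuts at that crossing. These copies have the same sign, which is determined by the order of the two branches.
\end{proof}

\begin{lem}\label{loops}
Let $x$ be nonpower.
\begin{enumerate}
\item If $\wh x$ is not simple, then $x$ has a short loop whose class is simple.
\item If $g$ is a loop of $x$, then $A_g$ and $A_x$ are disjoint.
\item Let $p\ge1$ and let $g$ be a loop of $x$ of degree less than $p$. Then $\ell(g)=\ell(g^{-1}x^p)$ if and only if $t(g)=p\ell(x)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
A loop with $t(g)$ minimal is short and projects to an embedded closed curve. This proves (1).

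The points $\xi$ and $g\xi$ lie on the same side of $A_g$, at the same positive distance from it. So the perpendicular bisector of $[\xi,g\xi]$ is a common perpendicular of the distinct lines $A_x$ and $A_g$. This proves (2).

Let $\theta\in(0,\pi)$ be the angle at the corner of the projection of $[\xi,g\xi]$. The trigonometry of a quadrilateral with three right angles gives
\[
\cosh(\ell(g)/2)=\sin(\theta/2)\cosh(t(g)/2);
\]
see \cite[Section 2]{CKa}. The loops $g$ and $g^{-1}x^p$ have the same angle $\theta$, and (3) follows.
\end{proof}

If $x$ and $g$ lie in a subgroup $J$, then a cut $(x,p,g)$ is also a cut for the surface $\Sigma_J$. An element of $J$ whose class is simple on $\Sigma$ has a simple class on $\Sigma_J$.

\subsection{The words of a cut}\label{words}

In this subsection $\Gamma$ is free of finite rank. Choose disjoint complete geodesics, running out of the funnels, that cut $\Sigma$ into a disk. Their ends can be moved, so we may assume that they miss any given finite set of points. They determine a basis of $\Gamma$, and a geodesic path spells a reduced word as it crosses them. The Cayley tree of this basis is embedded in $\HH$, dual to their lifts. We write $|\wW|$ for the length of a word $\wW$, $\ov\wW$ for its inverse, and $\wW^\infty$ for the bi-infinite word $\cdots\wW\wW\wW\cdots$.

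\begin{lem}\label{normal}
Let $(x,p,g)$ be a cut of degree $k$, and put $l=p-1-k$. After a simultaneous conjugation,
\[
x=\wX=\wB\ov\wT\wA\wT,\qquad g=\wU=\wX^k\wB,
\]
where $\wA$, $\wB$ and $\wX$ are non-empty and cyclically reduced, and $\wT$ may be empty. Put $\wV=(\wA\wT\wB\ov\wT)^l\wA$. Then $\wU$ and $\wV$ are cyclically reduced, $\wX^p=\wU\ov\wT\wV\wT$, and the term of the cut is $\wh\wU\otimes\wh\wV$.
\end{lem}

\begin{proof}
Base the geodesic at the crossing. The short loop $x^{-k}g$ spells a reduced word $\wW_1$, and the rest of the geodesic spells a reduced word $\wW_2$. Both are non-empty, and $\wW_1\wW_2$ is cyclically reduced. Write $\wW_1=\wT_1\wB\ov\wT_1$ and $\wW_2=\ov\wT_2\wA\wT_2$ with $\wA$ and $\wB$ cyclically reduced. Put $\wT=\wT_2\wT_1$ and conjugate by $\wT_1$. The words $\wU$ and $\wV$ are subwords of $\wX^\infty$. The first begins and ends with $\wB$, and the second with $\wA$, so both are cyclically reduced.
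\end{proof}

We call this the \emph{normal form} of the cut. The next lemma recognizes short loops from words.

\begin{lem}\label{curl}
Let $y$ be nonpower and let $b\neq1$ have smaller cyclically reduced length than $y$; call this length $\beta$. Suppose that $A_y$ and $A_b$ are disjoint, and that the axes of $y$ and $b$ in the Cayley tree run in the same direction along more than $\beta$ common edges. Then $b$ is a short loop of $y$.
\end{lem}

\begin{proof}
The ends $y^-,y^+$ of $A_y$ lie in one of the two arcs into which the ends of $A_b$ divide the circle at infinity. Order this arc in the direction of $b$. Two of its points that leave the tree axis of $b$ at different vertices come in the same order as those vertices. Hence $y^-<by^-<y^+<by^+$, and $A_y$ crosses $bA_y$. So there is $\xi\in A_y$ with $b\xi\in A_y$. Orthogonal projection to $A_b$ is increasing along $A_y$, so $b\xi$ is ahead of $\xi$. Thus $b$ is a loop of $y$. By Lemma~\ref{normal}, a loop of positive degree has larger cyclically reduced length than $y$, so $b$ is short.
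\end{proof}

\section{Certain terms are not equal}\label{distinct}

\subsection{Counting powers in a labelled graph}

In this subsection $F$ is a free group with a fixed basis. A \emph{labelled graph} is a finite graph without isolated vertices, whose edges are oriented and labelled by basis letters. It need not be connected, and different edges at a vertex may have the same label. If a closed path spells a positive power of a word $\wY$, then each of its steps has a \emph{position} in $\wY$, an integer modulo $|\wY|$.

The following lemma is the stacking argument of Louder and Wilton \cite{LW} (compare \cite{DH,HW}). We give the proof because our graphs need not be folded.

\begin{lem}\label{count}
Let $\wY$ be a cyclically reduced word that is not a proper power. Let $\gamma_1,\dots,\gamma_r$ be closed paths in a labelled graph $G$ that spell $\wY^{n_1},\dots,\wY^{n_r}$, with $n_i\ge1$. Suppose that every edge of $G$ is crossed at least twice in total, and that different steps across the same edge have different positions. Then $n_1+\dots+n_r\le-\chi(G)$.
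\end{lem}

\begin{proof}
Fix a bi-invariant total order on $F$. The \emph{height} of a visit of a path to a vertex is the cyclic permutation of $\wY$ that starts at that visit. A step across an edge, in either direction, has one visit at the initial end of the edge and one at the terminal end. Define the height of the step to be the height of the former. The height of the latter is its conjugate by the label. So two steps across one edge compare in the same way at both ends.

The height of a step depends only on its position. Two different positions that carry the same basis letter, with either sign, have different heights. Indeed, the cyclic permutations of $\wY$ are distinct, so equal heights would force opposite signs and a cancelling pair in $\wY^\infty$. In particular, the steps across one edge have distinct heights.

Mark the highest step across each edge, and one visit of greatest height at each vertex. Both steps adjacent to a marked visit are marked. So the marked steps and visits form an open subset $O$ of the disjoint union of the $r$ parametrizing circles.

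Fix a basis letter that occurs in $\wY$ with some sign, and consider the highest and the lowest of the positions that carry it. Every step in the highest position is marked. No step in the lowest position is marked, because every edge is crossed at least twice. Steps in these two positions alternate around each circle. Hence $O$ is a disjoint union of at least $n_1+\dots+n_r$ open arcs. Each arc has one more step than it has visits. The number of arcs is therefore the number of edges of $G$ minus the number of vertices.
\end{proof}

\begin{lem}\label{basis}
Let $K$ be a subgroup of $F$ of rank two. Suppose that $w_1,w_2\in K$ are not proper powers in $K$, and are conjugate in $F$ but not in $K$. Then suitable $K$-conjugates of $w_1$ and $w_2$ form a basis of $K$.
\end{lem}

\begin{proof}
Let $G$ be the folded core graph of $K$ \cite{St}. The $K$-conjugacy classes of $w_1,w_2$ are represented by closed reduced paths $\gamma_1,\gamma_2$ in $G$. With suitable starting points, both spell $\wY^n$, where $\wY$ is cyclically reduced and not a proper power. Suppose that two steps across the same edge had the same position. Since $G$ is folded, all later steps would agree as well. Then $\gamma_1$ and $\gamma_2$ would be the same cyclic path, or one of them would be a proper power. Both are excluded.

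The image $G'$ of $\gamma_1\cup\gamma_2$ has $-\chi(G')\le1<2n$. By Lemma~\ref{count}, some edge is crossed exactly once, say by $\gamma_1$. The complement $G''$ of this edge in $G$ is connected of rank one, and $\pi_1(G)=\pi_1(G'')*\langle\gamma_1\rangle$. The path $\gamma_2$ lies in $G''$ and is not a proper power, so it represents a generator of $\pi_1(G'')$.
\end{proof}

\subsection{Exponents larger than two}

We return to an arbitrary surface.

\begin{prop}\label{share}
Suppose that two inequivalent cuts, of exponents $p\ge2$ and $q\ge3$, have the same term. Then $p=2$, and $q=2m+1$ is odd. If moreover the cut of exponent $q$ has degree $q-1$, then the two cuts have representatives $(x,2,g)$ and $(y,q,g)$ for which one of the following holds:
\begin{itemize}
\item[(a)] $g=xy^m$, and $y^{-m}x$ is conjugate to $x^{-1}y^{m+1}$;
\item[(b)] the class of $g^{-1}x^2$ is not simple.
\end{itemize}
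\end{prop}

\begin{proof}
\emph{Step 1: passing to a free group.} Choose representatives $(x,p,g)$ and $(y,q,g)$ with the same $g$, and choose $h$ with $g^{-1}y^q=h(g^{-1}x^p)h^{-1}$. In the abelianization of $J=\langle x,y,g,h\rangle$ we have $q[y]=p[x]$, so $J$ is free by (\ref{free}). The two triples are inequivalent cuts for $\Sigma_J$, and they have the same term there. Put them in normal form in $J$:
\[
\wX=\wB\ov\wT\wA\wT,\qquad \wX^p=\wU\ov\wT\wV\wT,\qquad \wY^q=\wU'\ov{\wT'}\wV'\wT'.
\]
Then $\wU'$ is a cyclic permutation of $\wU$, and $\wV'$ is one of $\wV$. Fix such permutations. Each occurrence of a letter in $\wU$ or $\wV$ now has a position in $\wX$, read off from $\wX^p$. It also has a position in $\wY$, read off from $\wY^q$.

\emph{Step 2: two occurrences with the same pair of positions.} Let $G_0$ consist of two circles that spell $\wB$ and $\wA$, together with an arc that spells $\ov\wT$ and joins their base points. Then $\chi(G_0)=-1$. The word $\wX$ is spelled by a closed path in $G_0$ that crosses no edge twice in the same direction. The words $\wU$ and $\wV$ are also spelled by closed paths. Together these two paths cross each edge of the circles $p$ times and each edge of the arc $2(p-1)$ times.

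Attach a new arc that spells $\ov{\wT'}$, from the vertex at which $\wU'$ starts on the first path to the vertex at which $\wV'$ starts on the second. If $\wT'$ is empty, identify these vertices instead. The resulting graph $G$ has $-\chi(G)\le2$. It contains a closed path that spells $\wY^q$ and crosses every edge at least twice.

Since $q\ge3$, Lemma~\ref{count} shows that two steps of this path cross the same edge and have the same position in $\wY$. They spell the same letter, so they go in the same direction. The edge is therefore not on the new arc, and the two steps also have the same position in $\wX$. We have found two different occurrences $\sigma,\tau$ of letters of $\wU$ or $\wV$ that have the same position in $\wX$ and the same position in $\wY$.

Replacing both cuts by their opposites if necessary, we may assume that $\sigma$ is in $\wU$. This replacement is not needed when the second cut has degree $q-1$: in that case $|\wV'|<|\wY|$, so $\sigma$ and $\tau$ are not both in $\wV$.

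From now on let $x,y,g$ be the cyclic permutations of $\wX,\wY,\wU$ that start at $\sigma$. The triples $(x,p,g)$ and $(y,q,g)$ still represent the two cuts, because they are obtained from the normal forms by conjugating by an initial subword of $\wU$ and of $\wU'$ respectively.

Suppose that $x$ and $y$ commute. They are cyclically reduced nonpowers with the same first letter, so $x=y$. By Lemma~\ref{normal}, the cyclically reduced length of $g^{-1}x^p$ increases strictly with $p$. Hence $p=q$, and the cuts are equivalent, contrary to hypothesis. So $x$ and $y$ do not commute, and $K=\langle x,y\rangle$ is free on $x,y$.

\emph{Step 3: an equation.} We claim that there are integers $0<i<p$ and $0<j<q$ such that
\begin{equation}\label{conj}
w_1=y^{-j}x^{p-i}\quad\text{and}\quad w_2=y^{q-j}x^{-i}\quad\text{are conjugate in $J$.}
\end{equation}

\emph{Case A: $\tau$ is in $\wU$.} We may suppose that $\sigma$ and $\tau$ were named so that $\sigma$ comes first in the linear word $\wU$. Write $g=\wS_1\wS_2$, where $\wS_2$ starts at $\tau$. Then $\wS_1=x^i$ with $0<i<p$. If $\sigma$ also came first in $\wU'$, then $\wS_1$ would be a power of $y$, and $x,y$ would commute. So $\tau$ comes first in $\wU'$, and $\wS_2=y^j$ with $0<j<q$. Thus
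\begin{equation}\label{caseA}
g=x^iy^j\quad\text{without cancellation.}
\end{equation}
Now $g^{-1}x^p=w_1$, and $g^{-1}y^q$ is conjugate to $w_2$. This gives (\ref{conj}).

\emph{Case B: $\tau$ is in $\wV$.} Write $\wU=\wU_1\wU_2$ and $\wV=\wV_1\wV_2$, where $\wU_2$ starts at $\sigma$ and $\wV_2$ starts at $\tau$. Then $g=\wU_2\wU_1$, and for some $0<i<p$ we have $\wU_2\ov\wT\wV_1=x^i$ and $\wV_2\wT\wU_1=x^{p-i}$. Hence $x^{p-i}g^{-1}x^i=\wV_2\wV_1$, the cyclic permutation of $\wV$ that starts at $\tau$. The same computation in $\wY^q$ shows that this word equals $y^jg^{-1}y^{q-j}$ for some $0<j<q$. Therefore
\begin{equation}\label{caseB}
w_1=g^{-1}w_2\,g,
\end{equation}
which again gives (\ref{conj}).

\emph{Step 4: the exponents.} The elements $w_1,w_2$ are not proper powers in $K$. They are not conjugate in $K$, since their exponent sums in $x$ differ. By Lemma~\ref{basis}, both are primitive in $K$, and their classes form a basis of the abelianization of $K$. So the two positive vectors
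\[
(p-i,\,j)\qquad\text{and}\qquad(i,\,q-j)
\]
have determinant $\pm1$, and by Theorem~\ref{cmz} each has a coordinate equal to $1$. If they are $(1,\mu)$ and $(\nu,1)$ in some order, then $\mu\nu=2$, so $\mu=1$ or $\nu=1$. In every case, then, both first coordinates or both second coordinates equal $1$. The sum of the vectors is $(p,q)$, and $q\ge3$. Therefore $p=2$, $i=1$ and $|q-2j|=1$. So $q=2m+1$ with $m\ge1$, and $j$ is $m$ or $m+1$.

\emph{Step 5: the alternative.} Put $P=y^{-m}x$ and $Q=x^{-1}y^{m+1}$, so that $y=PQ$ and $x=y^mP$. The pair $(w_1,\,x^{-1}w_2x)$ equals $(P,Q)$ if $j=m$, and $(Q^{-1},P^{-1})$ if $j=m+1$. In particular, $P$ and $Q$ are conjugate.

In Case A, (\ref{caseA}) gives $|x|+j|y|=|\wU|$. Since $|\wU|<2|x|$, we get $j|y|<|x|$. Hence $2j|y|<|\wU|<q|y|$, so $j=m$ and (a) holds.

In Case B, (\ref{caseB}) gives $Q=ePe^{-1}$, where $e$ is $x^{-1}g$ or its inverse. Put $d=Pe$. Then
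\[
y=d^2e^{-2},\qquad x=(d^2e^{-2})^m\,de^{-1}.
\]
The group $L=\langle d,e\rangle$ contains $K$, so it is free on $d,e$. The element $g^{-1}x^2=e^{\pm1}x$ is conjugate in $L$ to
\[
(d^2e^{-2})^m\,d\qquad\text{or}\qquad(d^2e^{-2})^m\,de^{-2}.
\]
Neither word is null-homologous, and by Theorem~\ref{cmz} neither is primitive. So the class of $g^{-1}x^2$ is not simple on $\Sigma_L$, and hence it is not simple on $\Sigma$. Thus (b) holds.
\end{proof}

\begin{prop}\label{private}
Let $y$ be nonpower with $\wh y$ not simple, and let $q\ge3$. There is a cut $(y,q,g)$ such that every cut with the same term is equivalent to it.
\end{prop}

\begin{proof}
By Lemma~\ref{loops}(1), $y$ has a short loop $a$ whose class is simple. The cut opposite to $(y,q,a)$ has degree $q-1$, and the second factor of its term is $\wh a$. If no inequivalent cut has this term, we are done.

Otherwise alternative (a) of Proposition~\ref{share} holds. So $q=2m+1$ and, after a conjugation, the cut is $(y,q,xy^m)$. Its short loop $b=y^{-2m}xy^m$ is conjugate to $y^{-m}x$, and $b^{-1}y$ is conjugate to $x^{-1}y^{m+1}$. Hence $\ell(b)=\ell(b^{-1}y)$, and Lemma~\ref{loops}(3) gives $t(b)=\ell(y)/2$.

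Now consider the cut $(y,q,y^mb)$. Since $t(y^mb)=q\ell(y)/2$, the two factors of its term have the same translation length. By Lemma~\ref{loops}(3), a cut $(x',2,g')$ with this property would have $t(g')=\ell(x')$, which is impossible. By Proposition~\ref{share}, no inequivalent cut of any other exponent has this term either.
\end{proof}

\subsection{Squares}

\begin{prop}\label{squares}
Let $\mathcal F$ be a non-empty set of nonpower classes, none of them simple. There is a cut $(x,2,g)$ with $\wh x\in\mathcal F$ such that every cut $(y,2,g')$ with $\wh y\in\mathcal F$ and the same term is equivalent to it.
\end{prop}

We first treat the pair of pants and the one-holed torus. We find a place where a curve of $\mathcal F$ winds as far as possible around a simple curve, and take the term whose first factor winds there once more.

\begin{lem}\label{ranktwo}
Proposition~\ref{squares} holds when $\Gamma$ is free of rank two.
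\end{lem}

\begin{proof}
By Lemma~\ref{loops}(1), some member of $\mathcal F$ has a short loop $c$ whose class is simple. We can choose the geodesics of Section~\ref{words} so that, up to conjugation, one of the following holds:
\begin{itemize}
\item $c$ is a single letter (the \emph{letter case});
\item $\Sigma$ is a one-holed torus with boundary $c$, and $c$ is the commutator of the two generators (the \emph{commutator case}).
\end{itemize}
In the commutator case no axis crosses the axis of a conjugate of $c$. In the letter case, suppose that an axis spells $u\,c^n v$, where $n\neq0$ and the letters $u,v$ differ from $c^{\pm1}$. Whether it crosses the corresponding translate of $A_c$ depends only on $u$ and $v$. It does not cross if $v=\ov u$, since it then arrives and leaves on the same side.

Let $\mathcal F_c$ be the set of members of $\mathcal F$ that have a short loop conjugate to $c^{\pm1}$. Consider the pairs $(x,b)$ in which $\wh x$ has minimal cyclically reduced length in $\mathcal F_c$, and $b$ is such a loop of $x$. There are finitely many of them up to conjugation. Choose one for which the number $n$ of common edges of the tree axes of $x$ and $b$ is largest. We show that the cut $(x,2,xb)$ has the required property. Its normal form is
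\[
\wX=\wB\ov\wT\wA\wT,\qquad \wU=\wB\ov\wT\wA\wT\wB,\qquad \wV=\wA,
\]
where $\wB$ is a cyclic permutation of $c^{\pm1}$.

Let $(y,2,g')$ be a cut with $\wh y\in\mathcal F$ and the same term. Since $|\wU|>|\wV|$, it has degree one. Its normal form is $\wY=\wB'\ov{\wT'}\wA'\wT'$, $\wU'=\wY\wB'$, where $\wU'$ and $\wA'$ are cyclic permutations of $\wU$ and $\wA$. Comparing lengths and homology classes gives
\begin{equation}\label{lengths}
|\wX|+|\wB|=|\wY|+|\wB'|,\qquad |\wB|+|\wT|=|\wB'|+|\wT'|,\qquad [\wB]=[\wB'].
\end{equation}
In the cyclic word $\wU$, let $o$ and $o'$ be the points at which $\wU$ and $\wU'$ start. They are the midpoints of subwords $\wB\wB$ and $\wB'\wB'$. Note that $\wU'$ is a subword of $\wY^\infty$.

\emph{Step 1: $|\wB'|\le|\wB|$.} Suppose not. By (\ref{lengths}), $\wT$ is non-empty, $|\wB'|\le|\wB|+|\wT|$, and $|\wY|<|\wX|$. So $\wh y\notin\mathcal F_c$, although $|\wY|>|\wB'|>|\wB|$. Around $o$ the cyclic word reads $\wT\wB\wB\ov\wT$. Let $u$ be the last letter of $\wT$. In the letter case, Lemma~\ref{curl} shows that $\wU'$ does not contain $u\wB\wB\ov u$. In the commutator case, it shows that $\wU'$ does not contain five consecutive letters of $\wB\wB$. Hence either $o'=o$, or we are in the letter case and $o'$ is an end of $\wB\wB$.

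If $o'=o$, read $\wB'$ forwards and backwards from $o$. This gives $\wB'=\wB\ov\wS=\wS\wB$ for a non-empty final subword $\wS$ of $\wT$. Then $\wS$ is conjugate to its inverse, which is impossible in a free group.

Suppose that $\wB$ is a letter and that $o'$ is the initial point of $\wB\wB$. Reading forwards gives $\wB'=\wB\wB\ov\wS$, where $\wS$ is the final subword of $\wT$ of length $|\wB'|-2$. Reading backwards shows that $\wB'$ ends with $\wS$. So $\wS=\ov\wS$, and $\wS$ is empty. Then $\wB'=\wB^2$, which contradicts $[\wB']=[\wB]$. The case of the other end of $\wB\wB$ is symmetric.

\emph{Step 2: the cuts are equivalent.} The word $\wB'$ is non-empty, cyclically reduced, homologous to $c^{\pm1}$, and no longer than $c$. In both cases this forces it to be a cyclic permutation of $c^{\pm1}$. So $\wh y\in\mathcal F_c$, and $|\wY|=|\wX|$ by (\ref{lengths}).

Put $\wZ=\ov\wT\wA\wT$. Then
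\[
\wX^\infty=\cdots\wB\wZ\;\underline{\wB}\;\wZ\wB\cdots,\qquad
\wU^\infty=\cdots\wB\wZ\;\underline{\wB\wB}\;\wZ\wB\cdots .
\]
Extend each underlined word in both directions for as long as it agrees with $\wB^\infty$. Since $\wB$ and $\wZ$ do not commute, the agreement fails within the displayed word $\wZ\wB$ on the right, and within $\wB\wZ$ on the left. In $\wX^\infty$ the extended word has length $n$. So in $\wU^\infty$ we obtain a word $\wR$ of length $n+|\wB|$, with the same two flanking letters.

Suppose that no copy of $o'$ lies in the interior of $\wR$. Then $\wR$ is a subword of $\wU'$, and hence of $\wY^\infty$. In the letter case the flanking letters of $\wR$ also belong to $\wU'$, because $o'$ lies between two equal letters. By Lemma~\ref{loops}(2), $A_x$ does not cross $A_b$. By the remarks at the start of the proof, the axis of $y$ therefore does not cross the axis of the conjugate of $c^{\pm1}$ that runs along $\wR$. By Lemma~\ref{curl}, this conjugate is a short loop of $y$. Its tree axis shares at least $n+|\wB|$ edges with that of $y$. This contradicts the choice of $n$.

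So a copy of $o'$ lies in the interior of $\wR$. The two letters adjacent to it are consecutive both in $\wB^\infty$ and in $(\wB')^\infty$. A cyclic permutation of $c^{\pm1}$ is determined by its last and first letters. Hence $\wB'$ is the cyclic permutation of $\wB$ that $\wR$ determines at $o'$. Let $w$ be the group element spelled along $\wR$ from $o$ to $o'$. Then $\wB'=w^{-1}\wB w$ and $\wU'=w^{-1}\wU w$. It follows that $\wY=\wU'(\wB')^{-1}=w^{-1}\wX w$, so the two cuts are equivalent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{squares}]
Take any cut $(x_0,2,g_0)$ with $\wh x_0\in\mathcal F$. By (\ref{free}), the non-abelian group $\langle x_0,g_0\rangle$ is free of rank two. The union of an increasing chain of free subgroups of rank two has first rational homology of dimension at most two, so by (\ref{free}) it is again free of rank two. Hence $\langle x_0,g_0\rangle$ lies in a subgroup $H$ that is maximal among the free subgroups of rank two.

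Let $\mathcal F_H$ be the set of conjugacy classes of $H$ that map into $\mathcal F$ and are not simple on $\Sigma_H$. It contains the class of $x_0$. Apply Lemma~\ref{ranktwo} to $\Sigma_H$ and $\mathcal F_H$, and let $(x,2,g)$ be the resulting cut.

Consider a cut on $\Sigma$ of exponent two that comes from a member of $\mathcal F$ and has the same term. It has a representative $(y,2,g)$, and for some $h\in\Gamma$,
\[
y^2=g\,h\,(g^{-1}x^2)\,h^{-1}.
\]
Write $g$ and $g^{-1}x^2$ as non-empty reduced words in a basis $e_1,e_2$ of $H$. The right-hand side becomes a cyclically reduced word in three letters $e_1,e_2,h$. It is not a proper power, since $h$ occurs exactly once with exponent $+1$. It is not primitive, since all its exponent sums are even. The group $\langle H,h,y\rangle$ has four generators, and $2[y]=2[x]$ in its abelianization, so it is free by (\ref{free}). By Theorem~\ref{bs} it has rank at most two. By the maximality of $H$, both $h$ and $y$ lie in $H$.

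Thus $(y,2,g)$ is a cut for $\Sigma_H$, the class of $y$ belongs to $\mathcal F_H$, and the two cuts have the same term on $\Sigma_H$. By the choice of $(x,2,g)$, they are equivalent.
\end{proof}

\section{A linear form of Turaev's conjecture}\label{turaev}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{formula}, $\Delta(z)$ is a sum over equivalence classes of cuts. The class $\XX_i^{p_i}$ supplies $2p_i\sss(\XX_i)$ of them, and each contributes its term with coefficient $\pm p_ic_i$. Cuts supplied by different indices are inequivalent.

If every $p_i$ is at least three, then Proposition~\ref{share} shows that all these terms are distinct. This proves (2).

If every $\XX_i$ is simple, there are no cuts and $\Delta(z)=0$. Conversely, suppose that some $\XX_i$ is not simple. If such an index has $p_i\ge3$, then Proposition~\ref{private} gives a term whose coefficient in $\Delta(z)$ is $\pm p_ic_i\neq0$. Otherwise every cut in the sum has exponent two. Apply Proposition~\ref{squares} to the set of non-simple $\XX_i$. It gives a term whose coefficient is $\pm2c_i\neq0$ for some $i$. This proves (1).
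\end{proof}

Let $\Psi_p\colon\V\to\V$ be the linear map that sends each class to its $p$-th power.

\begin{cor}\label{cor}
Let $\Sigma$ be a connected oriented surface.
\begin{enumerate}
\item For every $p\ge2$, the kernel of $\Delta\circ\Psi_p$ is spanned by the powers of simple classes.
\item Let $\XX$ and $\YY$ be nonpower classes that are not simple, and let $p,q\ge2$. If $\Delta(\XX^p)$ and $\Delta(\YY^q)$ are proportional, then $\XX=\YY$ and $p=q$. If $p,q\ge3$, the same holds as soon as the two cobrackets have one term in common.
\end{enumerate}
\end{cor}

\begin{proof}
Each non-trivial class is a positive power of a unique nonpower class, with a unique exponent. So $\Psi_p$ sends distinct classes to distinct proper powers, and (1) follows from part (1) of the Main Theorem. For (2), suppose that $\XX^p\neq\YY^q$, and apply the Main Theorem to the combinations of these two classes. Part (1) shows that their cobrackets are not proportional. If they had a common term, it would cancel in the cobracket of a suitable combination, contrary to part (2).
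\end{proof}

\appendix

\section{Examples}\label{examples}

\begin{ex}
Part (1) of the Main Theorem fails for exponent one. On the one-holed torus with standard generators $a,b$, the nonpower class of $a^2b^2$ has one crossing. Its two short loops, $ab$ and $ba$, are conjugate, so its cobracket is zero. This is one of the examples of \cite{Ch}.
\end{ex}

\begin{ex}
Part (2) fails for squares. On a pair of pants, let $a$ and $b$ be boundary loops, oriented so that $ab$ is the figure eight. Cut the surface into a disk along the two arcs dual to $a$ and $b$. In the figure eight, the passages through the disk spelled by $ab$ and by $ba$ cross, and they end on four different sides. Hence any two such passages cross. So the first letter is a short loop of each of the non-conjugate words
\[
x=aba^2b^2,\qquad y=ab^2a^2b .
\]
The cuts $(x,2,xa)$ and $(y,2,ya)$ both have the term
\[
\wh{a^2ba^2b^2}\otimes\wh{a^2b^3}.
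\]
For one choice of sign, their contributions to $\Delta(\wh x^{\,2}\pm\wh y^{\,2})$ cancel. For that sign the Manhattan norm is less than $8\,\sss(\wh x)+8\,\sss(\wh y)$. Every oriented surface with non-abelian fundamental group contains an essential pair of pants. Its inclusion keeps these two non-peripheral classes distinct and preserves their crossings. So the example exists on all such surfaces.
\end{ex}

\end{document}
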